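\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\section}[hang]{\centering\Large\bfseries}{\thesection.}{0.5cm}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MT}{Main Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\sd}{\operatorname{sd}}
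\newcommand{\car}{\operatorname{char}}

\title{Norms from homogeneous spaces and cohomological dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izquierdo and Lucchini Arteche characterized the fields of cohomological dimension at most $q+1$ by a norm condition on Milnor $K_q$ involving homogeneous spaces of linear groups. We give a short proof of their theorem, for perfect and imperfect fields at once. One application of the first Steenrod operation handles Severi--Brauer varieties of prime degree, and a tower of finite extensions then reduces the theorem to the classical case $q=0$.\\

\textbf{MSC Classes:} primary 12G10, 19D45; secondary 14F42, 14M17.
\end{abstract}

\section{Introduction}

Kato and Kuzumaki proposed in \cite{KK} to read the cohomological dimension of a field from the norm maps of Milnor $K$-theory. Fix an integer $q\geq 0$. To a scheme $Z$ of finite type over a field $L$, they attach the group
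\[N_q(Z/L):=\sum_{L'} N_{L'/L}\bigl(K_q^M(L')\bigr)\subseteq K_q^M(L),\]
the sum being taken over the finite extensions $L'/L$ with $Z(L')\neq\emptyset$. Their conjectures, in which $Z$ is a hypersurface of small degree, fail in general (see the introduction of \cite{IL1}).

In 2018, Izquierdo and Lucchini Arteche showed that homogeneous spaces do give a characterization. Following them, call a field $K$ a $C^q_{\HS}$ field if $N_q(Z/L)=K_q^M(L)$ whenever $L/K$ is finite and $Z$ is a homogeneous space of a smooth connected linear $L$-group. Call it a $C^q_{\Red}$ field if this equality holds whenever $L/K$ is finite and $Z$ is a torsor under a (smooth, connected) reductive $L$-group. The dimensions $\cd$ and $\sd$ in the next statement are recalled in section \ref{gener}.

\begin{MT}[Izquierdo--Lucchini Arteche, \cite{IL1}]
Let $q\geq 0$ and let $K$ be a field.
\begin{itemize}
\item[(i)] If $K$ is perfect, then $K$ is $C^q_{\HS}$ if and only if $\cd(K)\leq q+1$.
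\item[(ii)] If $K$ is imperfect, then $K$ is $C^q_{\Red}$ if and only if $\sd(L)\leq q+1$ for all finite extensions $L/K$.
\end{itemize}
\end{MT}

The hard part is to produce norms from the bound on the dimension. The closest earlier work is the following.
\begin{itemize}
\item[$\bullet$] The proof in \cite{IL1} uses, on top of the norm residue theorem, the existence of norm varieties for symbols of any length and the computation of their norm groups \cite{SJ}. It passes successively through finite Galois modules, tori, quasi-split groups and reductive groups. It then treats positive characteristic by lifting to characteristic $0$, and non-trivial stabilizers by means of gerbes.
\item[$\bullet$] In \cite{IL2}, the same authors recover the case of torsors over perfect fields from the case $q=0$, by means of transfer principles. They reduce to countable fields of characteristic $0$ and lower the cohomological dimension one unit at a time, killing the cohomology of top degree while a given element remains a norm.
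\item[$\bullet$] For Severi--Brauer varieties of prime degree, the norm groups were determined by Merkurjev and Suslin \cite{MS1} and by Gille \cite{Gi} when $q=1$. For arbitrary $q$, under restrictions on the characteristic, this was done by Kahn and Levine \cite{KL} with the slice filtration, and in \cite{OVV,MS2,WZ} with Rost motives.
\end{itemize}

The proof given here quotes none of these results. It rests on three general theorems, stated below: the norm residue theorem, the existence of the Steenrod operation $P^1$, and the classical theorems on fields of dimension $\leq 1$. In section \ref{gener} we put the conditions on $\cd$ and $\sd$ in a common form, and in section \ref{easy} we prove the easy implication. The other one is proved in section \ref{main}, in three steps.
\begin{itemize}
\item[(1)] For a Severi--Brauer variety $X$ of prime degree $\ell$, we apply $P^1$ to one relation on $X\times X$. This shows that every element of $K_q^M$ is a sum of norms from points of $X$, up to $\ell$-torsion and a factor prime to $\ell$.
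\item[(2)] Given a non-zero homomorphism $\varphi:K_q^M(K)\to\Z/\ell$, we use (1) to split Brauer classes one after the other, while keeping $\varphi$ non-zero on norms. The union of the resulting tower contains a field of dimension $\leq 1$.
\item[(3)] A homogeneous space $Z$ therefore acquires a point somewhere in the tower, so that $\varphi$ cannot vanish on $N_q(Z/K)$.
\end{itemize}
Since only Brauer classes have to be split, there is no induction on $q$ and no norm variety for a longer symbol appears. There is no d\'evissage of the group or of its stabilizers, and the same argument applies in every characteristic.

The idea of reaching the case $q=0$ through a countable tower that preserves a norm condition is due to Izquierdo and Lucchini Arteche \cite{IL2}, and towers of splitting fields go back to Merkurjev and Suslin. Applying Steenrod operations to classes that come from the \v{C}ech nerve of a splitting variety is Voevodsky's idea \cite{V2,OVV}, and the class $z$ of Lemma \ref{relation} is the simplest case of Rost's basic correspondence \cite{Ro}. What we add is the direct argument of step (1), and the use of $\varphi$ in step (2) to reach dimension $1$ in a single tower.

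\subsection*{Preliminaries on motivic cohomology and on fields of dimension $\leq 1$}

We write ${}_\ell A$ for the $\ell$-torsion of an abelian group $A$. If $V$ is a smooth variety over a field $L$, then $H^i(V,A(n))$ and $H^i_{\et}(V,A(n))$ denote its motivic and \'etale motivic cohomology groups. We need the following standard facts (see \cite[Lectures 3--5, 17, 19]{MVW} and \cite[\S 2]{Kah}).
\begin{itemize}
\item[(M1)] We have $\Z(1)=\Gm[-1]$ and $H^n(L,\Z(n))=K_n^M(L)$. Moreover $H^i(V,A(n))=0$ for $i>n+\dim V$.
\item[(M2)] If $V$ is projective of dimension $e$, the push-forward
\[H^{2e+q}(V,\Z(e+q))\longrightarrow K_q^M(L)\]
sends $w\cdot c$ to $\deg(w)\,c$ for $w\in \mathrm{CH}^e(V)$ and $c\in K_q^M(L)$. Its image lies in $N_q(V/L)$. Indeed, its source is the higher Chow group $\mathrm{CH}^{e+q}(V,q)$, which is generated by closed points of $V\times\Delta^q$, and each of these lies over a closed point of $V$.
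\item[(M3)] The two theories agree for $A=\Q$. For a prime $\ell$, the \'etale complex $\Z/\ell(n)$ is $\mu_\ell^{\otimes n}$ if $\ell\neq\car L$. If $\ell=\car L$, it is $\nu(n)[-n]$, where $\nu(n)$ is the sheaf of logarithmic differential $n$-forms.
\end{itemize}

We use the norm residue theorem in its Beilinson--Lichtenbaum form.

\begin{quoted}[Rost--Voevodsky, Geisser--Levine]\label{BL}
For $V$ smooth over any field, the map $H^i(V,\Z(n))\to H^i_{\et}(V,\Z(n))$ is bijective when $i\leq n+1$. Consequently, the corresponding map with coefficients $\Z/\ell(n)$ is bijective when $i\leq n$.
\end{quoted}

See \cite[\S 6]{V2} and \cite[\S 8]{GL}, or \cite[\S 2]{Kah} for this formulation.

\begin{quoted}[Voevodsky, Primozic]\label{steenrod}
Let $L$ be any field and $\ell$ any prime, and set $d=\ell-1$. There are homomorphisms
\[P^1:H^i(V,\Z/\ell(n))\longrightarrow H^{i+2d}(V,\Z/\ell(n+d)),\]
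natural in the smooth $L$-variety $V$ and compatible with the suspension isomorphisms, such that $P^1(z)=z^\ell$ for $z\in H^2(V,\Z/\ell(1))$.
\end{quoted}

See \cite[\S 9]{V1} and \cite[\S 2.4]{HKO} for $\ell\neq\car L$, and \cite{Pr} for $\ell=\car L$. Compatibility with $\Gm$-suspension says that $P^1(x\cdot t)=P^1(x)\cdot t$ on $V\times\Gm$, where $x$ is a class on $V$ and $t$ is the coordinate of $\Gm$. Specializing $t$ to elements of $L^\times$ and iterating, we get
\begin{equation}\label{linear}
P^1(x\cdot c)=P^1(x)\cdot c\qquad\text{for all } c\in K_q^M(L).
\end{equation}

Finally, a field $k$ has \emph{dimension $\leq 1$} if $\Br k'=0$ for every finite separable extension $k'/k$ (\cite[II.3.1]{Se}). A homogeneous space is a non-empty smooth variety with an action that is transitive on geometric points.

\begin{quoted}[Steinberg, Springer, Borel--Springer]\label{dimone}
Let $k$ be a field of dimension $\leq 1$. Every torsor under a reductive $k$-group has a $k$-point. If $k$ is perfect, so does every homogeneous space of a smooth connected linear $k$-group.
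\end{quoted}

See \cite[\S 8.6]{BS} and \cite[III.2.3, III.2.4]{Se}. Springer's argument in \cite[III.2.4]{Se} involves the action on geometric points only, so the stabilizers need not be smooth.

\section{Generalities on the dimension of fields}\label{gener}

For a field $L$, a prime $\ell$ and an integer $n\geq 0$, put
\[H^{n+1}_\ell(L):=H^{n+1}_{\et}(L,\Z/\ell(n)).\]
This is $H^{n+1}(L,\mu_\ell^{\otimes n})$ if $\ell\neq\car L$. If $\ell=\car L$, it is $H^1(L,\nu(n))$, that is, Kato's group \cite{Kat}: the cokernel of the Artin--Schreier operator $\Omega^n_L\to\Omega^n_L/d\Omega^{n-1}_L$. In both cases there is a product
\[\cup:H^1(L,\Z/\ell)\times K_n^M(L)\to H^{n+1}_\ell(L).\]
We have $H^2_\ell(L)={}_\ell\Br L$, and $\chi\cup\{b\}$ is, up to sign, the class of the cyclic algebra $(\chi,b)$ of degree $\ell$.

\begin{definition}[\cite{Kat,Gi}]
For $\ell\neq\car K$, both $\cd_\ell(K)$ and $\sd_\ell(K)$ stand for the usual $\ell$-cohomological dimension of $K$. For $p=\car K>0$, we let $\sd_p(K)$ be the infimum of the $n$ such that $H^{n+1}_p$ vanishes on all finite separable extensions of $K$. We let $\cd_p(K)$ be the infimum of the $n$ such that $[K:K^p]\leq p^n$ and $H^{n+1}_p$ vanishes on all finite extensions of $K$. Taking suprema over all primes gives $\cd(K)$ and $\sd(K)$.
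\end{definition}

\begin{lemma}\label{symbols}
Let $\ell$ be a prime and let $L$ be a field which either has characteristic $\ell$ or contains a primitive $\ell$-th root of unity $\zeta$.
\begin{itemize}
\item[(i)] The group $H^{n+1}_\ell(L)$ is generated by the classes $\chi\cup\{b_1,\dots,b_n\}$.
\item[(ii)] Let $q\geq 1$. The group ${}_\ell K_q^M(L)$ is zero if $\ell=\car L$. Otherwise it consists of the elements $\{\zeta,y\}$ with $y\in K_{q-1}^M(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are well known. If $\ell\neq\car L$, (i) follows from Theorem \ref{BL}. If $\ell=\car L$, the group $\Omega^n_L$ is generated by the forms $a\frac{db_1}{b_1}\wedge\dots\wedge\frac{db_n}{b_n}$, and such a form represents $\chi\cup\{b_1,\dots,b_n\}$, where $\chi$ is the Artin--Schreier character of $a$.

For (ii), note that ${}_\ell K_q^M(L)$ is the image of the Bockstein map
\[H^{q-1}(L,\Z/\ell(q))\to H^q(L,\Z(q)).\]
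By Theorem \ref{BL} and (M3), the source is zero if $\ell=\car L$. Otherwise it is $H^{q-1}(L,\mu_\ell^{\otimes q})$, whose elements are the products of $\zeta\in H^0(L,\Z/\ell(1))$ with the $y\in K_{q-1}^M(L)$. The Bockstein map sends this product to $\{\zeta,y\}$.
\end{proof}

The two conditions on the dimension in the Main Theorem are cases of a single one:
\[(D_q)\qquad H^{q+2}_\ell(L)=0\ \text{ for every prime $\ell$ and every finite extension $L/K$.}\]

\begin{proposition}\label{Dq}
A field $K$ satisfies $(D_q)$ if and only if $\sd(L)\leq q+1$ for all finite extensions $L/K$. A perfect field $K$ satisfies $(D_q)$ if and only if $\cd(K)\leq q+1$.
\end{proposition}

\begin{proof}
We argue one prime at a time. Let $\ell\neq\car K$. If $\cd_\ell(K)\leq q+1$, then every finite extension $L$ satisfies the same bound, and $H^{q+2}_\ell(L)=0$. Conversely, if all these groups vanish, a passage to the limit gives $H^{q+2}(S,\Z/\ell)=0$ for a Sylow $\ell$-subgroup $S$ of the absolute Galois group. Hence $\cd_\ell(K)\leq q+1$ by \cite[I.3.3, I.4.1]{Se}.

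Let $p=\car K>0$. By Lemma \ref{symbols}(i), $H^{n+1}_p(L)=0$ implies $H^{n+2}_p(L)=0$. So $\sd_p(L)\leq q+1$ if and only if $H^{q+2}_p$ vanishes on all finite separable extensions of $L$. If $K$ is perfect, all its finite extensions are separable and $\cd_p(K)=\sd_p(K)$.
\end{proof}

\section{The $C^q_{\HS}$ and $C^q_{\Red}$ properties bound the dimension}\label{easy}

A $C^q_{\HS}$ field is $C^q_{\Red}$. The ``only if'' parts of the Main Theorem thus follow from the next proposition. Its proof is the projection formula argument of \cite[Prop.~3.2]{IL1}, arranged so as to cover all primes together.

\begin{proposition}\label{converse}
Every $C^q_{\Red}$ field $K$ satisfies $(D_q)$.
\end{proposition}

\begin{proof}
Let $\ell$ be a prime and $L/K$ a finite extension. By restriction and corestriction, we may assume that $\mu_\ell\subset L$ if $\ell\neq\car K$. By Lemma \ref{symbols}(i), it suffices to show that $\chi\cup\{b,c\}=0$ for $b\in L^\times$, $c\in K_q^M(L)$ and $\chi\neq 0$. Let $M/L$ be the cyclic extension defined by $\chi$.

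Apply the hypothesis to the $\mathrm{PGL}_\ell$-torsor attached to $(\chi,b)$. By additivity, we may assume that $c=N_{L'/L}(y)$, where $L'$ splits $(\chi,b)$. Then $b=N_{M'/L'}(x)$ for a unit $x$ of $M':=M\otimes_LL'$. This algebra is a product of fields, and we take its $K$-groups and norms factor by factor. The projection formula gives
\[\{b,c\}=N_{L'/L}N_{M'/L'}\{x,y\}=N_{M/L}(v),\qquad\text{where } v:=N_{M'/M}\{x,y\}.\]
Hence $\chi\cup\{b,c\}=\mathrm{Cor}_{M/L}(\chi|_M\cup v)=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

Condition $(D_q)$ passes to finite extensions. In view of Propositions \ref{Dq} and \ref{converse}, it remains to prove the following.

\begin{theorem}\label{hard}
Let $K$ be a field satisfying $(D_q)$. Let $Z$ be a torsor under a reductive $K$-group or, if $K$ is perfect, a homogeneous space of a smooth connected linear $K$-group. Then $N_q(Z/K)=K_q^M(K)$.
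\end{theorem}

\subsection{First step: Severi--Brauer varieties}

In this step, $L$ is a field satisfying $(D_q)$, $\ell$ is a prime and $X$ is a Severi--Brauer $L$-variety of dimension $d=\ell-1$. We write $p_1,p_2:X\times X\to X$ for the projections, $L_s$ for a separable closure of $L$, and $h$ for the hyperplane class of $X_{L_s}\cong\mathbb{P}^d$. The class $h$ need not descend to $X$. The content of the next lemma is that its product with any element of $K_q^M(L)$ behaves as if it did.

\begin{lemma}\label{relation}
There is a class $z\in\Pic(X\times X)$, equal to $p_1^*h-p_2^*h$ over $L_s$, with the following property. For every $c\in K_q^M(L)$, there exists $\xi\in H^{q+2}(X,\Z(q+1))$ such that
\begin{equation}\label{key}
z\cdot c=p_1^*\xi-p_2^*\xi\qquad\text{in } H^{q+2}(X\times X,\Z(q+1)).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{BL}, applied to $X$ and to $X\times X$, we may work in \'etale motivic cohomology. Observe first that
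\begin{equation}\label{vanish}
H^{q+3}_{\et}(L,\Z(q+1))=0.
\end{equation}
Indeed, the same group with rational coefficients is zero by (M1) and (M3). So our group is a quotient of the torsion group $H^{q+2}_{\et}(L,\Q/\Z(q+1))$. For each prime $m$, its $m$-torsion is a quotient of $H^{q+2}_m(L)=0$.

We now introduce the reduced cohomology of $X$. On the \'etale site of smooth $L$-varieties, let $\Z[X]$ be the free abelian sheaf on $X$. The augmentation $\Z[X]\to\Z$ is surjective because $X(L_s)\neq\emptyset$. Let $I$ be its kernel. For a complex of sheaves $F$, set $\widetilde H^i(F):=\mathrm{Hom}(I,F[i])$ in the derived category. There is an exact sequence
\begin{equation}\label{les}
H^i_{\et}(L,F)\longrightarrow H^i_{\et}(X,F)\overset{r}{\longrightarrow}\widetilde H^i(F)\longrightarrow H^{i+1}_{\et}(L,F).
\end{equation}
The morphism $p_1-p_2:\Z[X\times X]\to\Z[X]$ takes values in $I$. It therefore induces maps, natural in $F$,
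\[\delta:\widetilde H^i(F)\longrightarrow H^i_{\et}(X\times X,F)\qquad\text{with}\qquad\delta\circ r=p_1^*-p_2^*.\]

Over $L_s$, the sequence \eqref{les} gives $\widetilde H^0(\Gm)=0$ and $\widetilde H^1(\Gm)=\Z\cdot r(h)$, with trivial Galois action. By the Hochschild--Serre spectral sequence, $r(h)$ descends to a class $\tilde h\in\widetilde H^1(\Gm)=\widetilde H^2(\Z(1))$ over $L$. Set $z:=\delta(\tilde h)$. Over $L_s$, we have $z=p_1^*h-p_2^*h$.

Multiplication by $c$ is a morphism $\Z(1)\to\Z(q+1)[q]$ in the derived category. By \eqref{vanish} and \eqref{les}, the class $\tilde h\cdot c\in\widetilde H^{q+2}(\Z(q+1))$ is of the form $r(\xi)$. Applying $\delta$ gives \eqref{key}.
\end{proof}

\begin{proposition}\label{SB}
For every $c\in K_q^M(L)$, we have $\binom{2d}{d}\,c\in\ell\cdot N_q(X/L)$.
\end{proposition}

\begin{proof}
Reduce \eqref{key} modulo $\ell$ and apply $P^1$. The class $P^1(\xi)$ lies in
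\[H^{q+2+2d}(X,\Z/\ell(q+1+d)),\]
which is zero by (M1) because $\dim X=d$. Using \eqref{linear}, we obtain, modulo $\ell$,
\[z^\ell\cdot c=P^1(z\cdot c)=p_1^*P^1(\xi)-p_2^*P^1(\xi)=0.\]
Thus $z^\ell\cdot c$ is divisible by $\ell$ in integral motivic cohomology. Since $2d\geq\ell$, we can write
\[z^{2d}\cdot c=\ell\,\eta\qquad\text{with }\eta\in H^{4d+q}(X\times X,\Z(2d+q)).\]
Now push this equality forward to $K_q^M(L)$. The degree of $z^{2d}$, computed on $\mathbb{P}^d\times\mathbb{P}^d$, is $(-1)^d\binom{2d}{d}$. By (M2), the left side goes to $(-1)^d\binom{2d}{d}c$, and $\eta$ goes to an element of $N_q(X\times X/L)=N_q(X/L)$.
\end{proof}

\begin{remark}
If $L$ is perfect of characteristic $\ell$, then ${}_\ell\Br L=0$ and the proposition is trivial. So the case $\ell=\car L$ of Theorem \ref{steenrod} is needed only for part (ii) of the Main Theorem.
\end{remark}

\subsection{Second step: A tower of finite extensions}

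In this step, we fix a field $K$ satisfying $(D_q)$, an algebraic closure $\overline K$, a prime $\ell$ and a non-zero homomorphism $\varphi:K_q^M(K)\to\Z/\ell$.

\begin{definition}
A finite extension $L$ of $K$ in $\overline K$ is \emph{admissible} if $\varphi_L:=\varphi\circ N_{L/K}$ is non-zero.
\end{definition}

In order to cancel the factor $\ell$ in Proposition \ref{SB}, we first dispose of the $\ell$-torsion.

\begin{lemma}\label{torsion}
There is an admissible field $L_0$ such that $\varphi_{L_0}$ vanishes on ${}_\ell K_q^M(L_0)$.
\end{lemma}

\begin{proof}
If $q=0$ or $\ell=\car K$, there is no $\ell$-torsion (Lemma \ref{symbols}(ii)) and we take $L_0=K$. Otherwise, let $\zeta\in\overline K$ be a primitive $\ell$-th root of unity. We claim that there are finite extensions $K(\zeta)=F_0\subseteq\dots\subseteq F_n$ such that $\zeta$ is a norm for each $F_i/F_{i-1}$ and an $\ell$-th power in $F_n$.

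For odd $\ell$, take $n=1$ and $F_1=F_0(\sqrt[\ell]{\zeta})$. For $\ell=2$, the field $K$ is not formally real, since $\cd_2(K)$ is finite. So $-1=a_0^2+\dots+a_n^2$ for some $a_i\in K^\times$. Set $s_0=a_0$, $s_i=\sqrt{s_{i-1}^2+a_i^2}$ and $F_i=F_{i-1}(s_i)$. Then $s_n^2=-1$, and $(s_{i-1}+s_i)/a_i$ has norm $-1$ whenever $F_i\neq F_{i-1}$. This proves the claim.

The field $F_0$ is admissible because $[F_0:K]$ is prime to $\ell$. Let $L_0=F_i$ be the last admissible field of the chain. By Lemma \ref{symbols}(ii), every element of ${}_\ell K_q^M(L_0)$ has the form $\{\zeta,y\}$. If $i<n$, such an element is a norm from the non-admissible field $F_{i+1}$. If $i=n$, it is divisible by $\ell$. In both cases it is killed by $\varphi_{L_0}$.
\end{proof}

We fix such a field $L_0$. By a \emph{test scheme} over a field $k$, we mean either a Severi--Brauer $k$-variety of dimension $d=\ell-1$, or the spectrum of a finite extension of $k$ of degree prime to $\ell$.

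\begin{lemma}\label{step}
Let $L\supseteq L_0$ be admissible and let $T$ be a test scheme over a subfield of $L$. Then $T(L')\neq\emptyset$ for some admissible field $L'\supseteq L$.
\end{lemma}

\begin{proof}
We must show that $\varphi_L$ does not vanish on $N_q(T_L/L)$. Choose $c\in K_q^M(L)$ with $\varphi_L(c)\neq 0$. If $T$ is finite, then $T_L$ has a closed point of degree $u$ prime to $\ell$. In that case $uc\in N_q(T_L/L)$ and $\varphi_L(uc)\neq 0$.

Let $T$ be a Severi--Brauer variety. Since $d<\ell\leq 2d<2\ell$, we have $\binom{2d}{d}=\ell u$ with $u$ prime to $\ell$. By Proposition \ref{SB}, there is $v\in N_q(T_L/L)$ with $\ell(v-uc)=0$. But $\varphi_L=\varphi_{L_0}\circ N_{L/L_0}$ kills $\ell$-torsion. Hence $\varphi_L(v)=u\varphi_L(c)\neq 0$.
\end{proof}

\begin{proposition}\label{tower}
Let $k_0$ be a countable subfield of $K$. There are admissible fields $L_0\subseteq L_1\subseteq\cdots$ and a field $k$ of dimension $\leq 1$, perfect if $K$ is, such that $k_0\subseteq k\subseteq\bigcup_nL_n$.
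\end{proposition}

\begin{proof}
Fix a surjection $n\mapsto(i_n,j_n)$ from $\mathbb{N}$ to $\mathbb{N}^2$ with $i_n\leq n$. We construct the $L_n$ inductively, together with an increasing sequence of countable subfields $k_n\subseteq L_n$. Up to isomorphism, there are countably many test schemes over a countable field. As soon as $k_i$ is defined, we list those over $k_i$ as $(T_{i,j})_{j\in\mathbb{N}}$.

Given $k_n\subseteq L_n$, Lemma \ref{step} provides an admissible field $L_{n+1}\supseteq L_n$ and an $L_{n+1}$-point of $T_{i_n,j_n}$. Adjoin the coordinates of this point to $k_n$, and let $k_{n+1}$ be the algebraic closure in $L_{n+1}$ of the resulting field. Then $k_{n+1}$ is countable, and it is perfect if $K$ is.

Set $k:=\bigcup_nk_n$. Every test scheme over $k$ comes from one over some $k_i$, and so has a $k$-point. In particular, $k$ has no non-trivial finite extension of degree prime to $\ell$. By Sylow's theorem, its absolute Galois group $\Gamma$ is a pro-$\ell$-group, and $\mu_\ell\subset k$ if $\ell\neq\car k$. Moreover, all cyclic $k$-algebras of degree $\ell$ are split, so $H^2_\ell(k)=0$ by Lemma \ref{symbols}(i).

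Let $k'/k$ be a finite separable extension, corresponding to $\Gamma'\subseteq\Gamma$. As $\Gamma$ is a pro-$\ell$-group, $\Br k'$ is an $\ell$-primary torsion group, and the $\Gamma$-module $R:=\mathbb{F}_\ell[\Gamma/\Gamma']$ is a successive extension of copies of $\mathbb{F}_\ell$. Shapiro's lemma and the vanishing of $H^2_\ell(k)$ then give
\[{}_\ell\Br k'=H^2_{\et}\bigl(k,R\otimes_{\mathbb{F}_\ell}\Z/\ell(1)\bigr)=0.\]
Hence $\Br k'=0$, and $k$ has dimension $\leq 1$.
\end{proof}

\subsection{Third step: Homogeneous spaces and torsors}

\begin{proof}[Proof of Theorem \ref{hard}]
The group $K_q^M(K)/N_q(Z/K)$ is killed by the degree of any closed point of $Z$. Suppose that it is not zero. Then there are a prime $\ell$ and a non-zero homomorphism $\varphi:K_q^M(K)\to\Z/\ell$ that vanishes on $N_q(Z/K)$. Thus $Z$ has no point over any admissible field.

The group, the variety $Z$ and the action descend, with their stated properties, to a finitely generated subfield $k_0$ of $K$. Let $Z_0$ be the resulting model of $Z$, and take $k$ and $(L_n)$ as in Proposition \ref{tower}. By Theorem \ref{dimone}, we have $Z_0(k)\neq\emptyset$. Hence $Z(L_n)\neq\emptyset$ for large $n$. This is a contradiction, since $L_n$ is admissible.
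\end{proof}

\begin{remark}
Algebraic groups entered this section only through Theorem \ref{dimone}. The same proof shows that $N_q(Z/K)=K_q^M(K)$ whenever $K$ satisfies $(D_q)$ and $Z$ has a model over a countable subfield $k_0$ with a point over every extension of $k_0$ of dimension $\leq 1$. In characteristic $0$, this is a case of the transfer principle for norm groups of \cite{IL2}.
\end{remark}

\end{document}
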